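\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{The Jung--Kim Conjecture in Positive Characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirota proved that, in characteristic zero, supersymmetric polynomials in the
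Jucys--Murphy elements generate the centre of the walled Brauer algebra
$B_{r,s}(\delta)$. We extend this theorem to other ground rings and show where
it stops being true. If $\max(r,s)!$ is invertible, the centre is free, of rank
equal to the number of cell modules, and we determine exactly when
supersymmetric polynomials generate it. In characteristic $p>\max(r,s)$ the
condition is, up to explicit exceptions, that $r+s\le p+|m|$ for every integer
$m$ representing $\delta$. Generation fails for suitable $r,s,\delta$ in every
positive characteristic, and for $p\ge7$ even the dimension of the centre can
jump. Our method also proves Morton's conjecture on the quantized walled Brauer
algebra over its original coefficient ring.
\end{abstract}

\tableofcontents

\section{Introduction}

The centre of the group algebra of a symmetric group consists of the symmetric
polynomials in the Jucys--Murphy elements, over any commutative ring \cite{Mu}.
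Brundan proved the analogue for degenerate cyclotomic Hecke algebras
\cite{Br1}. Hu, Mathas, Shi and Webster recently proved it for cyclotomic Hecke
algebras with $q\ne1$ over any field \cite{HMSW}.

For the walled Brauer algebra $B_{r,s}(\delta)$ of Turaev and Koike
\cite{Tu,Ko}, one uses supersymmetric polynomials in the Jucys--Murphy elements
$L_1,\dots,L_{r+s}$. Write $Z_{r,s}$ for the centre and $S_{r,s}$ for the
subalgebra of these polynomials. Following Sartori and Stroppel \cite{SS}, Jung
and Kim conjectured that $S_{r,s}=Z_{r,s}$ over $\mathbb C$, and proved this
for semisimple parameters \cite{JK}. The case $s=1$ was settled in
\cite{CDPSW}. Hirota then proved the conjecture over algebraically closed
fields of characteristic zero, using Khovanov arc algebras
\cite[Theorem 1.1]{Hi}. In positive characteristic there is a linkage principle
\cite{CDDM}, but we know of no earlier description of the centre.

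Let $\Lambda_{r,s}$ be the set of pairs of partitions of sizes $r-k$ and $s-k$,
for $0\le k\le\min(r,s)$. For an element $\delta$ of a field, let $\|\delta\|$
be the least absolute value of an integer representing $\delta$, or $\infty$ if
there is no such integer. Our main theorem is proved in Sections \ref{sec:rank}
and \ref{sec:gen}.

\begin{theorem}\label{thm:A}
Let $R$ be a commutative ring in which $\max(r,s)!$ is invertible, and let
$\delta\in R$. Then $Z_{r,s}$ is free of rank $|\Lambda_{r,s}|$ and commutes
with base change. We have $S_{r,s}=Z_{r,s}$ if and only if this holds over each
residue field of $R$. If $R$ is a field of characteristic $p$, then
$S_{r,s}=Z_{r,s}$ if and only if one of the following holds:
\begin{enumerate}
\item[\rm(i)] $p=0$;
\item[\rm(ii)] $r+s\le p+\|\delta\|$;
\item[\rm(iii)] $\delta=0$ and $r=s=(p+1)/2$;
\item[\rm(iv)] $p=5$, $r=s=4$ and $\delta=\pm2$.
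\end{enumerate}
\end{theorem}

Case (i) is Hirota's theorem, which we reprove without arc algebras. For $rs>0$
the theorem shows that the conjecture holds over every ring in which $(r+s-1)!$
is invertible. One would like a statement with no condition on the ring, as for
symmetric groups. Such a statement is false, even for the dimension.

\begin{theorem}\label{thm:B}
Let $\Bbbk$ be a field of characteristic $p>0$.
\begin{enumerate}
\item[\rm(a)] If $\delta\notin\F_p$, then $S_{r,s}=Z_{r,s}$, of dimension
$|\Lambda_{r,s}|$, for all $r,s$.
\item[\rm(b)] We have $S_{r,s}\ne Z_{r,s}$ for $B_{5,5}(1)$ if $p=2$, for
$B_{4,6}(0)$ if $p=3$, and for $B_{2,p-1}(0)$ if $p\ge5$.
\item[\rm(c)] If $p\ge7$, the centre of $B_{5,10p-17}(-3)$ has dimension
greater than $|\Lambda_{5,10p-17}|$.
\end{enumerate}
\end{theorem}

We do not classify all cases with $p\le\max(r,s)$ and $\delta\in\F_p$, and we
do not know whether the dimension can jump when $p\le5$.

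Morton conjectured in \cite{Mo} that the centre of the quantized walled Brauer
algebra, over $\Z[q^{\pm1},\rho^{\pm1}]$ with all $q^k-q^{-k}$ inverted, is the
image of the skein of the annulus. Jung and Kim proved this after extending
scalars to $\mathbb C(q,\rho)$. In Theorem \ref{thm:morton} we prove it over
the original ring, and hence for all its specializations.

The proof of Theorem \ref{thm:A} has two parts. First we study the central
elements that annihilate all diagrams with a cup. Closing one strand embeds
each isotypic component of this space into the corresponding component for a
smaller algebra. This gives the rank of the centre and the exact denominators
of the generic central idempotents. Then we deform $\delta$, which turns
generation into an interpolation problem on residue vectors of partitions.

The order in which we remove boxes is that of the translation arguments in
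\cite{BS,CD}. Our interpolating products are deformed counterparts of the
products over cups in \cite[\S5.1]{Hi}. Bounding the dimension from below by
specialization is also used in \cite{CDPSW}. For Brauer algebras, affine Weyl
group orbits need not be blocks \cite{CDM}, and several of our counterexamples
are of this kind. See \cite{Go} for other formulas for traceless projectors.

Section \ref{sec:prelim} fixes conventions. Section \ref{sec:rank} computes the
centre, and Section \ref{sec:gen} compares it with $S_{r,s}$. Section
\ref{sec:small} proves Theorem \ref{thm:B}. Section \ref{sec:quantum} treats
the quantized algebra.

\section{Walled Brauer algebras and central characters}\label{sec:prelim}

\subsection{Jucys--Murphy elements and cell modules}

Let $R$ be a commutative ring and $\delta\in R$. We regard $B=B_{r,s}(\delta)$
as the endomorphism algebra of $\uparrow^r\downarrow^s$ in the oriented Brauer
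category over $R$. Then $B=H\oplus J$, where $H=H_{r,s}=R[\fS_r\times\fS_s]$
and $J$ is the ideal spanned by diagrams with a cup. We drop the indices $r,s$
when they are clear, and use a subscript to indicate the ground ring.

Write $s_{i,j}$ for a transposition of two equal arrows, and $e_{i,j}$ for the
cup and cap joining two opposite arrows. For a word $\ba=a_1\cdots a_n$, put
\[
X_{\ba\uparrow}=\sum_{a_j=\uparrow}s_{j,n+1}-\sum_{a_j=\downarrow}e_{j,n+1},
\qquad
X_{\ba\downarrow}=-\delta-\sum_{a_j=\downarrow}s_{j,n+1}
+\sum_{a_j=\uparrow}e_{j,n+1}.
\]
These endomorphisms are natural in $\ba$ and are mates of each other; see
\cite{BCNR} and \cite[\S4.1]{Hi}. Thus, for $f:\ba\to\mathbf b$,
\begin{equation}\label{eq:dots}
X_{\mathbf b\uparrow}(f\otimes1)=(f\otimes1)X_{\ba\uparrow},\qquad
(1_\ba\otimes\cap)X_{\ba\downarrow\uparrow}
=(1_\ba\otimes\cap)(X_{\ba\downarrow}\otimes1).
\end{equation}
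The prefixes of $\uparrow^r\downarrow^s$ give commuting elements
$X_1,\dots,X_{r+s}\in B$. The elements of Jung and Kim are $L_a=X_a$ for
$a\le r$ and $L_b=-X_b$ for $b>r$.

A polynomial in $x_1,\dots,x_r,y_1,\dots,y_s$ is \emph{supersymmetric} if it is
symmetric in each group and becomes independent of $t$ on putting $x_r=t$,
$y_1=-t$. Over any ring, these polynomials are spanned by the hook Schur
functions \cite{PT}, \cite[I.3, Example 23]{Ma}. Hence $S_{r,s}$ is generated
by the coefficients of the Laurent series in $u^{-1}$
\[
G(u)=\prod_{a\le r}(u-X_a)\prod_{b>r}(u-X_b)^{-1}.
\]

A \emph{label} is an element $\nu=(\lambda,\mu)\in\Lambda_{r,s}$. Its
\emph{level} is $r-|\lambda|$. Labels of level zero are \emph{top} labels, and
the others are \emph{lower} labels. We attach to $\nu$ the Specht module
indexed by $(\lambda,\mu^t)$; note the transpose. Let $\Delta(\nu)$ be the
corresponding cell module. A box of content $c$ has \emph{residue} $c$ if it
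lies in $\lambda$, and $c-\delta$ if it lies in $\mu$. We use the following
facts from \cite[\S\S2, 3, 6]{CDDM} and \cite[\S\S2, 3]{JK}. They are stated
there over fields, and the identities involved hold over $\Z[\delta]$.
\begin{enumerate}
\item[(C1)] The modules $B/J$ and $J$ are filtered by cell modules with top and
lower labels, respectively. If $\nu$ has level $k$, then $\Delta(\nu)$ is
generated over $H$ by a copy of the Specht module for $H_{r-k,s-k}$, with $k$
cups inserted at the wall.
\item[(C2)] The coefficients of $G(u)$ are central, and $G(u)$ acts on
$\Delta(\nu)$ by
\[
\prod_{\square\in\lambda}(u-c(\square))
\prod_{\square\in\mu}(u-c(\square)+\delta)^{-1}.
\]
\item[(C3)] Over $\Q(\delta)$, and over $\Q$ for large integers $\delta$, the
algebra $B$ is split semisimple, with simple modules $\Delta(\nu)$,
$\nu\in\Lambda_{r,s}$.
\end{enumerate}
Over a field, the \emph{weight} of $\nu$ is the multiset of residues of
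$\lambda$ minus that of $\mu$. By (C2), two labels give the same character of
$S$ exactly when they have the same weight.

\subsection{Restriction and base change}

Put $K=K_{r,s}=\{z\in Z_{r,s}\mid zJ=0\}$. For $rs>0$, let
$\iota:\uparrow^{r-1}\downarrow^{s-1}\to\uparrow^r\downarrow^s$ insert a cup at
the wall.

\begin{lemma}\label{lem:res}
For $rs>0$, the rule $z\iota=\iota\res(z)$ defines a homomorphism
$\res:Z_{r,s}\to Z_{r-1,s-1}$ with kernel $K$. It maps $S_{r,s}$ onto
$S_{r-1,s-1}$. Each $z\in Z_{r,s}$ acts on $\Delta(\nu)$ by a scalar $z(\nu)$,
and $z(\nu)=\res(z)(\nu)$ for lower labels.
\end{lemma}

\begin{proof}
If $r=s=1$, then $\iota$ is a basis of its Hom space, so $\res(z)$ exists and
is unique. Otherwise $\iota$ has a left inverse $\pi$, given by a zigzag. Then
$z\iota=z\iota\pi\iota=\iota\pi z\iota$, so $\res(z)=\pi z\iota$. For
$b\in B_{r-1,s-1}$ we have $\iota b=b'\iota$, where $b'$ is $b$ with two
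vertical strands inserted. Hence $\res(z)$ is central.

The ideal $J$ is spanned by the morphisms $b\iota f$, so $z\iota=0$ implies
$zJ=0$. The converse holds because precomposition with a cap is injective.

By (C1), $z$ acts on a cell module of level $k$ through the image of
$\res^k(z)$ in $Z(H_{r-k,s-k})$, hence by a scalar. Finally $\res G(u)=G(u)$ by
(C2) and (C3), first over $\Z[\delta]$ and then over any ring.
\end{proof}

\begin{lemma}\label{lem:fibres}
Over every field, $\dim Z\ge|\Lambda_{r,s}|$. Suppose equality holds over all
residue fields of a localization $\cA$ of $\Z[\delta]$. Then $Z_\cA$ is
projective and $Z_R=R\otimes_\cA Z_\cA$ for every $\cA$-algebra $R$. Moreover
$S_R=Z_R$ if and only if this holds modulo each maximal ideal of $R$.
\end{lemma}

\begin{proof}
The centre is the kernel of the map $B\to\bigoplus_dB$,
$z\mapsto(zd-dz)_d$, where $d$ runs over the diagrams. By (C3) its generic
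nullity is $|\Lambda_{r,s}|$, and nullity cannot drop under specialization. If
the nullity is constant, the cokernel is projective, since $\cA$ is reduced and
Noetherian. The kernel is then a direct summand and commutes with base change.
The last assertion is Nakayama's lemma for $Z_R/S_R$.
\end{proof}

\subsection{Beads, hooks and defects}

For a partition $\alpha$, put $A(\alpha)=\{\alpha_i-i+1\mid i\ge1\}$. Its
elements are \emph{beads}, and the other integers are \emph{gaps}. Let
$b_j(\alpha)$ count the boxes of content $j$. With $[\,\cdot\,]$ denoting truth
value,
\begin{equation}\label{eq:sigma}
\sigma_j(\alpha):=[j\in A(\alpha)]-[j\le0]=b_{j-1}(\alpha)-b_j(\alpha).
\end{equation}
There is a removable box of content $j$ when $j$ is a gap and $j+1$ a bead, and
an addable one in the reverse situation. If $\alpha$ is nonempty, with first
gap $x$ and last bead $y$, then its contents fill $[x,y-1]$. We call $[x,y]$
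its \emph{window}; outside it $\sigma_j(\alpha)=0$. Transposition acts by
$j\mapsto1-j$ and exchanges beads with gaps.

\begin{definition}
Let $\nu=(\lambda,\mu)$ and $m\in\Z$. An \emph{$m$-bead} is an integer lying in
both $A(\lambda)$ and $m+A(\mu)$, and an \emph{$m$-gap} is an integer lying in
neither. An \emph{$m$-hook} is a pair $x<y$ with $x$ an $m$-gap and $y$ an
$m$-bead. Put
\[
\df_m(\nu)=\min_{c\in\Z}\bigl(\#\{m\text{-gaps}\le c\}
+\#\{m\text{-beads}>c\}\bigr),\qquad
\Phi_\nu(\delta)=\prod_{m\in\Z}(\delta+m)^{\df_m(\nu)}.
\]
Over a field $\Bbbk$, call $m$ \emph{admissible} if $m=-\delta$ in $\Bbbk$, and
let $\df(\nu)$ be the sum of $\df_m(\nu)$ over admissible $m$.
\end{definition}

Thus $\df_m(\nu)=0$ exactly when there is no $m$-hook. Reversing all arrows
gives an isomorphism $B_{r,s}\cong B_{s,r}$ preserving $H$ and $J$. It sends
$(\lambda,\mu)$ to $(\mu^t,\lambda^t)$ and preserves each $\df_m$. We call it
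the \emph{flip}.

From here until the end of Section \ref{sec:gen}, fix $N\ge\max(r,s)$, and let
$\Bbbk$ be a field of characteristic $p$ with $p=0$ or $p>N$. If a partition
has at most $N$ boxes and window $[x,y]$, then $y-x\le N$. Therefore
\begin{equation}\label{eq:window}
\text{each of $[x,y]$ and $[x-1,y-1]$ maps injectively to $\Bbbk$.}
\end{equation}

\begin{lemma}\label{lem:comb}
Let $\nu=(\lambda,\mu)$ be a label.
\begin{enumerate}
\item[\rm(a)] If a label $\kappa\subsetneq\nu$ has the same weight as $\nu$,
then $\df(\nu)>0$.
\item[\rm(b)] If $\df(\nu)>0$, one component of $\nu$ has a removable box whose
residue $i$ is not that of an addable box of the other component. For $p=0$,
the box can be chosen so that removing it lowers $\df$ by one if the other
component has a removable box of residue $i$, and preserves $\df$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\kappa=(\lambda',\mu')$. The skew shapes $\lambda/\lambda'$ and
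$\mu/\mu'$ have the same residues. Let $[x,y-1]$ be a maximal interval of
contents of $\lambda/\lambda'$. By \eqref{eq:window}, maximal intervals of
contents of either shape correspond to maximal runs of consecutive residues. So
$[x-m,y-1-m]$ is a maximal interval of contents of $\mu/\mu'$ for some
admissible $m$. Now \eqref{eq:sigma} gives
$\sigma_x(\lambda)<\sigma_x(\lambda')$ and
$\sigma_y(\lambda)>\sigma_y(\lambda')$, and similarly for $\mu$. Hence $(x,y)$
is an $m$-hook.

(b) Choose an admissible $m$ and an $m$-hook $(x,y)$ with $y-x$ minimal. Then
$y-1$ is not an $m$-bead. So one of the sets $A(\lambda)$, $m+A(\mu)$ omits
$y-1$, which gives a removable box of residue $y-1$. The other set contains
$y$, so it has no addable box at position $y-1$. By \eqref{eq:window} it has
none of that residue.

The number $\df_m$ depends only on the word formed by the $m$-gaps and
$m$-beads. If the other set contains $y-1$, removing the box does not change
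this word. Otherwise it deletes an adjacent pair ``gap, bead''. A minimizing
cut $c$ never separates such a pair, and the pair contributes one to every
other cut. So $\df_m$ drops by one.
\end{proof}

\section{The rank of the centre}\label{sec:rank}

\subsection{Closing a strand}

Suppose $N!$ is invertible. For a top label $\nu$, let $\epsilon_\nu$ be the
corresponding central idempotent of $H$. If $z\in K$, then $\epsilon_\nu z$
commutes with $H$ and is annihilated by $J$ on both sides. Hence
$K=\bigoplus_\nu K^\nu$, where $K^\nu=\epsilon_\nu K$.

For $s>0$, let $\tr:B_{r,s}\to B_{r,s-1}$ close the last strand. This is a
$B_{r,s-1}$-bimodule map, so it sends $K_{r,s}$ into $K_{r,s-1}$.

\begin{lemma}\label{lem:step}
Work over $\Bbbk$. Let $\nu=(\lambda,\mu)$ be a top label, and obtain $\nu^-$
by removing from $\mu$ a box of residue $i$. If $\lambda$ has no addable box of
residue $i$, then
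\[
K^\nu\longrightarrow K^{\nu^-},\qquad z\longmapsto\epsilon_{\nu^-}\tr(z)
\]
is injective.
\end{lemma}

\begin{proof}
Let $z\in K^\nu$, put $z'=\epsilon_{\nu^-}z$, and suppose $\tr(z')=0$.

\medskip\noindent\textbf{Step 1: $\tr(z'b)=0$ for all $b\in B$.}
Since $z'J=0$, we may assume $b\in H\epsilon_\kappa$, where $\kappa$ is
obtained from $\nu$ by removing a box of $\mu$. If $\kappa=\nu^-$, then
multiplicity-free branching gives $z'b=z'b'$ with $b'\in H_{r,s-1}$. Thus
$\tr(z'b)=\tr(z')b'=0$.

If $\kappa\ne\nu^-$, put $w=\tr(z'b)$. Then
$w=\epsilon_{\nu^-}w\epsilon_\kappa$, and $w$ is annihilated on both sides by
$J_{r,s-1}$. For the central element $g=\sum_aL_a$ of $B_{r,s-1}$, we obtain
$g(\nu^-)w=gw=wg=g(\kappa)w$. The two scalars differ by the difference of the
residues of two removable boxes of $\mu$. This is nonzero by
\eqref{eq:window}, so $w=0$.

\medskip\noindent\textbf{Step 2: bending the last strand.}
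Put $\ba=\uparrow^r\downarrow^s$ and $\ba'=\uparrow^r\downarrow^{s-1}$, and let
\[
\tilde z=(1_{\ba'}\otimes\cap)(z'\otimes1):\ \ba\!\uparrow\ \to\ba'.
\]
Modulo $J$, the element $X_\ba$ is $-\delta$ minus the last Jucys--Murphy
element of $\fS_s$. Hence $X_\ba z'=iz'$, and \eqref{eq:dots} gives
$\tilde zX_{\ba\uparrow}=i\tilde z$.

Every morphism $\ba'\to\ba\!\uparrow$ has the form
$(b\otimes1)(1_{\ba'}\otimes\cup)$ with $b\in B$. Its composite with $\tilde z$
is $\tr(z'b)=0$. Now $X_{\ba\uparrow}$ is the sum of the last Jucys--Murphy
element $\xi$ of $\fS_{r+1}$ and of morphisms factoring through $\ba'$.
Therefore $\tilde z\xi=i\tilde z$.

Let $\epsilon_\lambda\in\Bbbk\fS_r$ be the central idempotent of $\lambda$. We
have $\tilde z=\tilde z\epsilon_\lambda$ and
$\epsilon_\lambda\prod_\square(\xi-c(\square))=0$, where $\square$ runs over the
addable boxes of $\lambda$. The last identity holds over $\Q$, hence over
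$\Z[1/r!]$. Thus $\tilde z\prod_\square(i-c(\square))=0$. The hypothesis gives
$\tilde z=0$, so $z'=0$. Since $\epsilon_\nu\in H\epsilon_{\nu^-}H$ and $z$
commutes with $H$, we conclude that $z=0$.
\end{proof}

\begin{lemma}\label{lem:one}
Over $\Bbbk$, we have $\dim K^\nu\le1$ for every top label $\nu$. If
$\df(\nu)=0$, then $z\mapsto z(\nu)$ is injective on $K^\nu$.
\end{lemma}

\begin{proof}
Suppose $0\ne z\in K^\nu$ and $z(\nu)=0$. Then $z\in J$, and $Bz$ is a sum of
copies of the simple module $\Delta(\nu)$. By (C1), $\Delta(\nu)$ is a
composition factor of $\Delta(\kappa)$ for a lower label $\kappa$. The weights
agree by (C2), and $\kappa\subset\nu$ by (C1) and the branching rule. Lemma
\ref{lem:comb}(a) gives $\df(\nu)>0$. This proves both assertions when
$\df(\nu)=0$.

If $\df(\nu)>0$, choose a box as in Lemma \ref{lem:comb}(b). After a flip it
lies in $\mu$. Apply Lemma \ref{lem:step} and induction on $r+s$.
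\end{proof}

\subsection{Denominators of central idempotents}

\begin{theorem}\label{thm:structure}
Let $R$ be a commutative ring in which $N!$ is invertible.
\begin{enumerate}
\item[\rm(a)] The centre is free of rank $|\Lambda_{r,s}|$, each $K^\nu$ is
free of rank one, and both commute with base change. For $rs>0$, the map $\res$
is surjective.
\item[\rm(b)] The module $K^\nu$ has a generator $z_\nu$ with
$z_\nu(\nu)=\Phi_\nu(\delta)$ and $z_\nu(\kappa)=0$ for all $\kappa\ne\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The case $rs=0$ is clear. Otherwise, over $\Bbbk$, Lemmas \ref{lem:res},
\ref{lem:fibres} and \ref{lem:one} and induction give
\[
|\Lambda_{r,s}|\le\dim Z_{r,s}\le\sum_\nu\dim K^\nu+\dim Z_{r-1,s-1}
\le|\Lambda_{r,s}|.
\]
So $\res$ is surjective and each $K^\nu$ has dimension one. Lemma
\ref{lem:fibres} now applies to $\cA=\Z[1/N!][\delta]$. Over $\cA$, the map
$\res$ is a surjection of projective modules, so it splits. Hence each $K^\nu$
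is projective of rank one and commutes with base change. It is free because
$\cA$ is factorial, and then so is the centre.

(b) It suffices to work over $\cA$. A generator of $K^\nu_\cA$ has the form
$\Psi_\nu E_\nu$, where $\Psi_\nu\in\cA$ and $E_\nu$ is the central idempotent
of $\Delta(\nu)$ over $\Q(\delta)$. We show by induction on $r+s$ that
$\Psi_\nu$ and $\Phi_\nu$ have the same valuation at each prime element $f$ of
$\cA$. Let $\Bbbk$ be the residue field at $(f)$. If $\df(\nu)=0$ over $\Bbbk$,
both valuations are zero by Lemma \ref{lem:one}.

Otherwise $(f)=(\delta+m)$ for some $m$, and $\Bbbk=\Q$. Choose a box $\square$
as in Lemma \ref{lem:comb}(b); after a flip it lies in $\mu$. By Lemma
\ref{lem:step}, the map $K^\nu\to K^{\nu^-}$ is an isomorphism over
$\cA_{(f)}$.

Closing all strands is a trace on $B$. On the matrix block of $\nu$ it is
$d_\nu$ times the matrix trace, for some $d_\nu\in\Q(\delta)$. Applying this
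trace gives $\epsilon_{\nu^-}\tr(E_\nu)=(d_\nu/d_{\nu^-})E_{\nu^-}$. For large
integers $n$, the number $d_\nu(n)$ is the dimension of the irreducible
rational $GL_n$-module indexed by $(\lambda,\mu^t)$ \cite{Ko}. Put
$i=c(\square)-\delta$. In Weyl's formula for $d_\nu/d_{\nu^-}$, the factors
depending on $n$ are $(j-i)/(j-1-i)$, for the beads $j$ of $\lambda$. They
telescope to give
\begin{equation}\label{eq:ratio}
\frac{d_\nu}{d_{\nu^-}}=C\,
\frac{\prod_{a\text{ addable to }\lambda}(c(a)-i)}
{\prod_{a\text{ removable from }\lambda}(c(a)-i)},\qquad C\in\Q^\times.
\end{equation}
Its valuation at $f$ is $-1$ if $\lambda$ has a removable box with the same
residue in $\Bbbk$ as $\square$, and is zero otherwise. So the valuations of
$\Psi_\nu$ obey the recursion of Lemma \ref{lem:comb}(b), as required.
\end{proof}

\section{Supersymmetric polynomials}\label{sec:gen}

\subsection{An interpolation problem}

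Let $\delta\in\Bbbk$, and consider $B$ over $\cO=\Bbbk[[t]]$ with parameter
$\delta+t$. Residues and weights continue to refer to $\Bbbk$. The element
$\Phi_\nu(\delta+t)$ is a unit times $t^{\df(\nu)}$. By Theorem
\ref{thm:structure}, the map $z\mapsto(z(\nu))_\nu$ therefore embeds $Z_\cO$ in
the ring of $\cO$-valued functions on $\Lambda_{r,s}$. Write $\mathbf1_\nu$ and
$\mathbf1_\theta$ for the indicator functions of a label and of the labels of
weight $\theta$. Let $n_i(\alpha)$ count the boxes of residue $i$ in a
component $\alpha$ of a label.

\begin{lemma}\label{lem:interp}
\begin{enumerate}
\item[\rm(a)] If $S_\Bbbk=Z_\Bbbk$, then $t^{\df(\nu)}\mathbf1_\nu\in S_\cO$
for all top labels $\nu$. The converse holds if $rs=0$, or if
$S_{r-1,s-1}=Z_{r-1,s-1}$ over $\Bbbk$.
\item[\rm(b)] Let $\ell_1,\dots,\ell_d$, with $d\ge0$, be functions of a label
$(\lambda',\mu')$ which are affine in the $n_i(\lambda')$, with integer
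coefficients. Then $t^d\ell_1\cdots\ell_d\mathbf1_\theta\in S_\cO$ for every
weight $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fibres}, $S_\Bbbk=Z_\Bbbk$ is equivalent to $S_\cO=Z_\cO$.
The functions in (a) form a basis of $K_\cO$, so (a) follows from Lemma
\ref{lem:res}.

The finite $\cO$-algebra $S_\cO$ is a product of local rings, one for each
weight. Hence $\mathbf1_\theta\in S_\cO$. Fix a residue $i$. By the Chinese
remainder theorem, there is $f\in\cO[u]$ with $f(i)=0$, $f(i-t)=-t$, and
$f(j)=f(j-t)=0$ for each of the finitely many other residues $j$. The element
$\sum_{a\le r}f(X_a)-\sum_{b>r}f(X_b)$ is supersymmetric, and its value at
$(\lambda',\mu')$ is $t\,n_i(\mu')$. On labels of a fixed weight,
$n_i(\lambda')-n_i(\mu')$ is constant. This proves (b).
\end{proof}

Fix a top label $\nu=(\lambda,\mu)$. For a label $\kappa=(\lambda',\mu')$ of
the same weight and $j\in\Z$, put
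\[
D(j)=n_j(\lambda')-n_j(\lambda)=n_j(\mu')-n_j(\mu),\qquad
\partial_j=D(j-1)-D(j).
\]
For each admissible $m$, choose a cut $c_m$ attaining the minimum in
$\df_m(\nu)$. Define the integer
\[
f_\nu(\kappa)=\prod_{m\text{ admissible}}\
\prod_{m\text{-gaps }j\le c_m}(1-\partial_j)
\prod_{m\text{-beads }j>c_m}(1+\partial_j),
\]
where the gaps and beads are those of $\nu$. This is a product of $\df(\nu)$
affine functions, and $f_\nu(\nu)=1$. If it vanishes at all $\kappa\ne\nu$,
then $t^{\df(\nu)}\mathbf1_\nu\in S_\cO$ by Lemma \ref{lem:interp}(b).

\begin{lemma}\label{lem:wrap}
Suppose $\kappa\ne\nu$ and $f_\nu(\kappa)\ne0$. Then $p>0$, and there is an
admissible $m$ with $r+s\ge p+|m|+1$. It can be chosen so that, if equality
holds and $m>0$, one of $\nu,\kappa$ has first component $(r)$ and the other
has second component $(1^s)$.
\end{lemma}

\begin{proof}
\emph{Idea.} The factors of $f_\nu$ force $D$ to increase up to the cut and to
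decrease after it, unless a partition wraps around $\Z/p\Z$. Wrapping requires
many boxes.

\medskip\noindent\textbf{Step 1: a position where monotonicity fails.}
If $D\ge0$, then $D=0$, because $|\lambda'|\le r=|\lambda|$. Partitions of size
at most $N$ are determined by their residues, so $\kappa=\nu$. Hence
$D(j_0)<0$ for some $j_0$, and this residue occurs in both $\lambda$ and $\mu$.
Choose $j_0$ to be a content of $\lambda$, and choose an admissible $m$ such
that $j_0-m$ is a content of $\mu$.

From now on, shift all positions for $\mu$ and $\mu'$ by $m$. Let
$[x_\lambda,y_\lambda]$ and $[x_\mu,y_\mu]$ be the windows of $\lambda$ and
$\mu$, and let $[x,y]$ be their intersection. By \eqref{eq:window}, each of the
residues $x-1$ and $y$ is absent from $\lambda$ or from $\mu$. So
$D(x-1)\ge0$ and $D(y)\ge0$. If $j_0\le c_m$, there is $j\in[x,j_0]$ with
$\partial_j>0$. If $j_0>c_m$, there is $j\in[j_0+1,y]$ with $\partial_j<0$.

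Transposing all four partitions turns the second case into the first, and
negates $m$. Exchanging the two components of each label also negates $m$. We
may therefore assume that $m\ge0$ and that we are in the first case. Let
$j\in[x,j_0]$ be minimal with $\partial_j>0$.

Write $\bar\sigma_j$ for the sum of the $\sigma_i$ over $i\equiv j\pmod p$. By
\eqref{eq:window}, at most one term is nonzero. Call $0$ the \emph{origin} of
$\lambda,\lambda'$, and $m$ the origin of $\mu,\mu'$. A term $+1$ is a bead to
the right of the origin, and a term $-1$ is a gap at or to the left of the
origin. By \eqref{eq:sigma},
\[
\partial_j=\bar\sigma_j(\lambda')-\bar\sigma_j(\lambda)
=\bar\sigma_j(\mu')-\bar\sigma_j(\mu).
\]

\medskip\noindent\textbf{Step 2: $p>0$, and $\lambda'$ has a bead at a position
$\ge x_\mu+p$.}
Suppose first that $j$ is a bead of $\lambda$ or an $m$-gap. In the latter case
$\partial_j\ge2$, since $1-\partial_j$ is a factor of $f_\nu(\kappa)$. In both
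cases $\bar\sigma_j(\lambda')\ge2-[j\le0]$. Thus $j\le0$, and $\lambda'$ has a
positive bead congruent to $j$. So $p>0$, and this bead is at least
$j+p\ge x_\mu+p$.

Otherwise $j$ is a bead of $\mu$, and so $x_\mu<j$. The same argument shows
that $j\le m$, that $p>0$, and that $\mu'$ has a bead at a position $\ge j+p$.
By \eqref{eq:window}, all gaps of $\mu'$ then lie to the right of $j$. Note
also that $x_\mu+p>m\ge0$, since $m+1-x_\mu\le|\mu|<p$. Consequently $\mu'$ has
no gap congruent to $x_\mu$ at or to the left of $m$, and
$\bar\sigma_{x_\mu}(\mu')\ge0$.

As $\bar\sigma_{x_\mu}(\mu)=-1$, we get $\partial_{x_\mu}>0$. Minimality of $j$
forces $x_\mu<x=x_\lambda\le0$. Since $x_\mu<x_\lambda$ and $x_\mu+p>0$, we
have $\bar\sigma_{x_\mu}(\lambda)\ge0$. Hence $\bar\sigma_{x_\mu}(\lambda')=1$.
So $\lambda'$ has a positive bead congruent to $x_\mu$, and it is at least
$x_\mu+p$.

\medskip\noindent\textbf{Step 3: counting boxes.}
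The first row of $\lambda'$ has length at least $x_\mu+p$. The first column of
$\mu$ has length $m+1-x_\mu$. Therefore
\[
r+s\ge|\lambda'|+|\mu|\ge p+m+1.
\]
Equality forces $\lambda'=(r)$ and $\mu=(1^s)$. If the original $m$ was
positive, Step 1 used both symmetries or neither. Undoing both gives
$\lambda=(r)$ and $\mu'=(1^s)$.
\end{proof}

\subsection{The cases where the conjecture holds}

\begin{proposition}\label{prop:pos}
In cases {\rm(i)--(iv)} of Theorem \ref{thm:A}, we have $S_\Bbbk=Z_\Bbbk$.
\end{proposition}

\begin{proof}
In each case with $rs>0$, the pair $(r-1,s-1)$ satisfies (i) or (ii). By
induction and Lemma \ref{lem:interp}(a), it suffices to show that
$t^{\df(\nu)}\mathbf1_\nu\in S_\cO$ for all top labels. In cases (i) and (ii),
this follows from Lemma \ref{lem:wrap}.

In case (iii), all contents lie in $[1-r,r-1]$, which maps bijectively to
$\F_p$. So the weights, the nonzero counts $n_j$ and the numbers $\df(\nu)$
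agree with those for $\delta=0$ in characteristic zero. We may therefore use
the function $f_\nu$ from characteristic zero.

In case (iv), transposing all partitions negates $m$, so we may assume
$\delta=-2$. By Lemma \ref{lem:wrap}, $f_\nu$ works unless $\nu$ is one of two
distinct labels $((4),\alpha')$ and $(\alpha,(1^4))$ of equal weight. Comparing
residues for the five partitions $\alpha$ of $4$ leaves $\alpha=(3,1)$ and
$\alpha=(2,2)$. All the labels of these two weights are
\begin{gather*}
(\varnothing,\varnothing),\ \ ((3),(1^3)),\ \ ((1^4),(4)),\ \
((4),(2,1,1)),\ \ ((3,1),(1^4));\\
((1),(1)),\ \ ((2),(1^2)),\ \ ((1^3),(3)),\ \ ((2,1,1),(3,1)),\ \
((4),(2,2)),\ \ ((2,2),(1^4)).
\end{gather*}
The labels in question are the last two of each row. They have the $2$-hooks
$(0,4)$, $(-1,3)$, $(1,4)$ and $(-1,1)$, so $\df(\nu)\ge1$. Within its row, the
indicator function of each is affine in the $n_i=n_i(\lambda')$. In the same
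order, these functions are
\[
n_1+n_3-n_0,\qquad n_1+n_4-n_0,\qquad n_2,\qquad n_0-1.
\]
Lemma \ref{lem:interp}(b) completes the proof.
\end{proof}

\subsection{The cases where it fails}

\begin{proposition}\label{prop:neg}
If none of {\rm(i)--(iv)} holds, then $S_\Bbbk\ne Z_\Bbbk$.
\end{proposition}

\begin{proof}
Put $m=\|\delta\|$. By transposition we may assume $\delta=-m$. We have
$r+s\ge p+m+1$ and $r,s<p$, so $r,s\ge m+2$ and $p$ is odd. We exhibit a top
label $\nu$ with $t^{\df(\nu)}\mathbf1_\nu\notin S_\cO$.

\medskip\noindent\textbf{Case 1: $r\ne s$ or $m>0$.}
Define
\[
(l,\mu)=\begin{cases}
\bigl(m,\ (s-m,1^m)\bigr),&r\ne s,\\
\bigl(m-1,\ (s-m-1,2,1^{m-1})\bigr),&r=s.
\end{cases}
\]
The second line needs $s\ge m+3$. If $r=s=m+2$, the inequalities above give
$m=p-3$. As $0<m<p/2$, this is the excluded case (iv).

Put $a=p+m+1-s$ and $b=p+m+1-r$, so that $m+2\le a\le r$ and $a-b=r-s$.
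Consider
\[
\nu=((r),\mu),\qquad \kappa=\bigl((l+1,1^{a-l-1}),(1^b)\bigr).
\]
The residues of the components of $\nu$ are $[0,r-1]$ and
$[0,m]+[l+1,s+l-m-1]$. Those of $\kappa$ are $[l+1-a,l]$ and $[m+1-b,m]$. Both
\[
[0,r-1]+[m+1-b,m]\quad\text{and}\quad[l+1-a,l]+[0,m]+[l+1,s+l-m-1]
\]
consist of $[0,m]$ together with one copy of $\F_p$. So the distinct labels
$\nu$ and $\kappa$ have the same weight, and $\mathbf1_\nu\notin S_\cO$.

It remains to see that $\df(\nu)=0$. Any hook of $\nu$ ends at $r$. The first
gap of $m+A(\mu)$ is $0$. The beads after it are $1,\dots,m,s$ if $r\ne s$, and
$1,\dots,m-1,m+1,s-1$ if $r=s$. None is congruent to $r$ modulo $p$, so there
is no hook for any admissible integer.

\medskip\noindent\textbf{Case 2: $r=s$ and $m=0$.}
Since (iii) is excluded, $2r\ge p+3$. Put $l=p+2-r$, so that $3\le l<r$. On a
label $(\lambda,\lambda)$ we have
\[
G(u)\equiv1-t\sum_{\square\in\lambda}(u-c(\square))^{-1}\pmod{t^2}.
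\]
Hence, for each $z\in S_\cO$, there are $z_0\in\cO$ and $\phi:\F_p\to\Bbbk$
with
$z(\lambda,\lambda)\equiv z_0+t\sum_{\square\in\lambda}\phi(c(\square))$ modulo
$t^2$. Since $r-1\equiv1-l\pmod p$, it follows that
\[
z((r),(r))-z((r-1),(r-1))\equiv z((1^l),(1^l))-z((1^{l-1}),(1^{l-1}))
\pmod{t^2}.
\]
For $\nu=((r),(r))$ we have $\df(\nu)=1$, and $t\mathbf1_\nu$ violates this
congruence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $N=\max(r,s)$, and combine Theorem \ref{thm:structure}, Lemma
\ref{lem:fibres} and Propositions \ref{prop:pos} and \ref{prop:neg}.
\end{proof}

\section{Small characteristic}\label{sec:small}

We now drop the assumption on $p$. Proposition \ref{prop:generic} proves
Theorem \ref{thm:B}(a). Part (b) follows from Theorem \ref{thm:A} for $p\ge5$,
and from Propositions \ref{prop:three} and \ref{prop:two} for $p=3,2$. Part (c)
is Proposition \ref{prop:jump}. For (b) and (c) it suffices to work over
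$\F_p$.

\subsection{Nonintegral parameters}

\begin{proposition}\label{prop:generic}
Suppose $\delta+m$ is invertible in $R$ for all $m\in\Z$. Then $S=Z$, and the
maps $z\mapsto\res^k(z)\bmod J$ give an isomorphism
$Z_{r,s}\cong\prod_kZ(H_{r-k,s-k})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fibres} we may assume that $R$ is a field. Boxes in different
components have different residues, so the weight of a label determines its
level. Thus $S$ contains an idempotent $E$ which is $1$ on top labels and $0$
on lower labels. By (C1), $EJ=0$ and $1-E\in J$. Hence $K=EZ\cong Z(H)$.

This isomorphism sends $EG(u)$ to $P(u)/Q(u)$, where $P$ and $Q$ are the images
of $\prod_{a\le r}(u-X_a)$ and $\prod_{b>r}(u-X_b)$. Their resultant is nonzero
on each Specht module, so it is a unit. The coefficients of
$u^{-1},\dots,u^{-s}$ in $Q\cdot(P/Q)$ vanish. This is a linear system for the
coefficients of $Q$, with entries in $ES$. Its Hankel determinant is the
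resultant up to sign, and so is a unit of the finite-dimensional algebra $ES$.
Therefore the coefficients of $Q$, and then those of $P$, lie in $ES$. They
generate $Z(H)$ by Murphy's theorem \cite{Mu}. So $K\subseteq S$, and we finish
by induction using Lemma \ref{lem:res}.
\end{proof}

\subsection{Characteristics two and three}

We recall some facts on blocks of symmetric groups; see \cite[\S2.7]{JaKe},
\cite[\S2]{Fa} and \cite[\S12.6]{Ka}. Let $p$ be odd, and give a box of content
$c$ the residue $c+m\in\F_p$. A vector $\gamma\in\Z^{\F_p}$ counts the residues
of some partition if and only if
\[
w_m(\gamma):=\gamma_m-\tfrac12\sum_{i\in\F_p}(\gamma_i-\gamma_{i+1})^2\ge0.
\]
These partitions then form a block, of $p$-weight $w_m(\gamma)$. A block of
$p$-weight zero has one partition and is a matrix algebra. A block of
$p$-weight one has $p$ partitions. If $w_m(\gamma)=0$ and increasing $\gamma_i$
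by one keeps $w_m\ge0$, then the partition has an addable box of residue $i$.

\begin{proposition}\label{prop:three}
For $B_{4,6}(0)$ over $\F_3$, we have $S\ne Z$.
\end{proposition}

\begin{proof}
The top labels $((3,1),(4,2))$ and $((2,1,1),(2,2,1,1))$ both have weight
$\theta=(-2,0,0)$. The residue vector $\beta$ of a partition of size at most
three is one of $(0,0,0)$, $(1,0,0)$, $(1,1,0)$, $(1,0,1)$, $(1,1,1)$. In each
case $w_0(\beta-\theta)<0$, so no lower label has weight $\theta$. The
primitive idempotent of $S$ belonging to $\theta$ therefore kills $J$ and cuts
out a direct factor of $H$. This factor has at least two blocks, because
$(3,1)$ and $(2,1,1)$ are distinct $3$-cores. So the idempotent is not
primitive in $Z$.
\end{proof}

\begin{proposition}\label{prop:two}
For $B_{5,5}(1)$ over $\F_2$, we have $S\ne Z$.
\end{proposition}

\begin{proof}
\emph{Idea.} We estimate the order of vanishing of one determinant in two ways.
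The centre makes it at most $88$, while generation by $S$ would make it at
least $90$.

Let $\cR=\Z_2[[t]]$, with maximal ideal $\mathfrak m=(2,t)$ and parameter
$\delta=1+t$. Suppose $S=Z$ over $\F_2$. Choose $|\Lambda_{5,5}|$ elements of
$S_\cR$ with independent reductions in $B_{\F_2}$. They span a direct summand
of $B_\cR$ which lies in $Z_\cR$ and has the same rank. Hence $S_\cR=Z_\cR$,
and this module is free.

Let $\theta$ be the weight of $((1),(1))$ over $\F_2$. For a partition of size
at most five, the number of even contents minus the number of odd contents is
at most one, with equality exactly when the $2$-core is $(1)$. So the labels of
weight $\theta$ are the $30$ elements of $P_1^2\sqcup P_3^2\sqcup P_5^2$, where
\[
P_1=\{(1)\},\quad P_3=\{(3),(1^3)\},\quad
P_5=\{(5),(3,2),(3,1,1),(2,2,1),(1^5)\}.
\]
Let $Z_\theta\subset\cR^{30}$ be the corresponding direct factor of $Z_\cR$.

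Put $M_1=\Z_2$ and $M_3=\Z_2^{P_3}$. Let $M_5\subset\Z_2^{P_5}$ be the subring
of functions which are constant modulo $2$ away from $(3,1,1)$. It has index
$2^3$. Define the subring
$\cM=\prod_n\cR\otimes M_n\otimes M_n$ of $\cR^{30}$.

\medskip\noindent\textbf{Step 1: the lower bound.}
For $i=0,1$, define functions $h^{(i)}_k$ of $(\lambda,\mu)$ by
\[
\sum_{k\ge0}h_k^{(i)}T^k=
\prod_{\substack{\square\in\lambda\\c(\square)\equiv i}}
\bigl(1-(c(\square)-i)T\bigr)
\prod_{\substack{\square\in\mu\\c(\square)-1\equiv i}}
\bigl(1-(c(\square)-1-i-t)T\bigr)^{-1},
\]
with congruences modulo $2$. By (C2), the coefficients of $G(u)$ on our $30$
labels are polynomials in these functions.

The four partitions in $P_5\setminus\{(3,1,1)\}$ have the same contents modulo
$4$. So an integral symmetric polynomial of degree $k$ in the even numbers
$c(\square)-i$, or in the even numbers $c(\square)-1-i$, lies in $2^kM_n$.
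Hence $h_k^{(i)}\in\mathfrak m^k\cM$. In particular $Z_\theta\subseteq\cM$. Let
$d\in\cR$ be the determinant of this inclusion.

Give $h^{(i)}_k$ degree $k$. There are $1,2,5,10$ monomials of degrees
$0,1,2,3$. Any $30$ distinct monomials thus have total degree at least
$2+10+30+12\cdot4=90$. Expanding $d$ by multilinearity gives
$d\in\mathfrak m^{90}$.

\medskip\noindent\textbf{Step 2: the valuation at $(2)$.}
Let $C_n\subseteq M_n$ be the image of $Z(\Z_2\fS_n)$. For $n=3$, the class sum
of transpositions has values $(3,-3)$, so $[M_3:C_3]\le2$. For $n=5$, the class
sums of types $(1^5)$, $(2,1^3)$, $(3,1^2)$, $(2^2,1)$, $(4,1)$ have values
\begin{gather*}
(1,1,1,1,1),\quad(10,2,0,-2,-10),\quad(20,-4,0,-4,20),\\
(15,3,-5,3,15),\quad(30,-6,0,6,-30).
\end{gather*}
Their determinant is $\pm2^9\cdot225$, so $[M_5:C_5]\le2^6$. By Proposition
\ref{prop:generic}, $Z_\theta$ and $\prod_n\cR\otimes C_n\otimes C_n$ have the
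same localization at $(2)$. So $d$ has valuation at most
$2\cdot2\cdot1+2\cdot5\cdot6=64$ there.

\medskip\noindent\textbf{Step 3: the other primes.}
After inverting $2$, we have $\cM=\cR^{30}$. Theorem \ref{thm:structure} gives
a triangular basis of $Z_\theta$, with determinant $\prod_\nu\Phi_\nu(1+t)$.
Hence $d$ divides $2^{64}\prod_\nu\Phi_\nu(1+t)$ in the factorial ring $\cR$.
The $\mathfrak m$-adic order of this product is
$64+\sum_\nu\sum_{m\text{ odd}}\df_m(\nu)$.

In each of our partitions, every pair (gap, later bead) at odd distance starts
at an even position. So only pairs at even distance contribute for odd $m$.
There is none for $(1)$. They are $(1,3)$ for $(3)$ and $(-2,0)$ for $(1^3)$,
so $P_3^2$ contributes $2$. For $P_5$, the pairs and the matrix of the sums
$\sum_{m\text{ odd}}\df_m(\lambda,\mu)$ are
\[
\begin{array}{c|c|ccccc}
(5)&(1,5),(3,5)&0&0&1&1&2\\
(3,2)&(-1,1),(-1,3)&0&0&1&2&1\\
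(3,1,1)&(-2,0),(1,3)&1&1&2&1&1\\
(2,2,1)&(-2,2),(0,2)&1&2&1&0&0\\
(1^5)&(-4,-2),(-4,0)&2&1&1&0&0
\end{array}
\]
Here two $m$-hooks sharing an endpoint contribute one. The entries sum to $22$.
So $d$ has order at most $64+2+22=88$, contradicting Step 1.
\end{proof}

\subsection{A jump in dimension}

\begin{proposition}\label{prop:jump}
Let $p\ge7$, $r=5$, $s=10p-17$ and $\delta=-3$. Over $\F_p$, we have
$\dim Z>|\Lambda_{r,s}|$.
\end{proposition}

\begin{proof}
\emph{Idea.} We find a weight for which the links between blocks of $H_{r,s}$
and of $H_{r-1,s-1}$ form a hexagon. This cycle produces an extra central
element.

\medskip\noindent\textbf{Step 1: the labels.}
Define $\eta\in\Z^{\F_p}$ by $\eta_0=4$, $\eta_{\pm1}=5$, $\eta_{\pm2}=7$, and
$\eta_i=10$ otherwise. Its entries sum to $s-r$. Consider the labels of weight
$-\eta$. If $|\lambda|\le5$ and $\lambda$ has residue vector $\beta$, then
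$w_0(\beta)=0$. Expanding the quadratic form gives
\[
w_3(\eta+\beta)=-4+\sum_{\square\in\lambda}\omega_{c(\square)},
\]
where $\omega_i=1$ for $|i|\le2$, $\omega_3=-2$, $\omega_{-3}=-3$, and the
remaining $\omega_i$, $i\in\F_p$, are zero. This is nonnegative for exactly six
partitions. It is zero for $(3,1)$, $(2,2)$, $(2,1,1)$, and one for $(3,2)$,
$(3,1,1)$, $(2,2,1)$. So there are $3p+3$ labels: three labels
$\kappa_1,\kappa_2,\kappa_3$ of level one, and three blocks $T_1,T_2,T_3$ of
$H$, each with $p$ top labels.

The first component of each $T_j$ contains those of two of the $\kappa_i$. For
such a $\kappa_i$, we obtain a label $\nu$ in $T_j$ by adding boxes of equal
residue to its two components. For a suitable integer lift of $\delta$, these
residues are equal in $\Q$. In that situation $\Delta(\nu)$ embeds in
$\Delta(\kappa_i)$ in characteristic zero, by the two-box theorem of
\cite[\S6]{CDDM}. Reducing modulo $p$, we see that $\Delta(\kappa_i)$ has a
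composition factor which is an $H$-module in the block $T_j$.

\medskip\noindent\textbf{Step 2: corner algebras.}
Work over $\Z_p$, lifting $\delta$ to a large integer. Let $C$ be the direct
factor of $B$ cut out by the idempotent of $S$ for the weight $-\eta$. Bars
will denote reduction modulo $p$. Let $e\in C$ be the component of the
idempotent $\iota\pi$ from the proof of Lemma \ref{lem:res}. Then $C/CeC$ is
the product of the three blocks $T_j$. The algebra $eCe$ is the factor of
$B_{r-1,s-1}$ of weight $-\eta$. It is a product of three matrix algebras, so
$Z(e\bar Ce)=\F_p^3$.

Lift the three block idempotents to obtain an orthogonal decomposition
$1=e+f_1+f_2+f_3$ in $C$. Put $C_j=(e+f_j)C(e+f_j)$. By (C3), the centre of
$C_j$ has rank $p+3$. Hence $\dim Z(\bar C_j)\ge p+3$.

An element $z\in Z(\bar C_j)$ acts on $(e+f_j)\Delta(\kappa_i)$ by the $i$th
coordinate of $ez\in\F_p^3$. It also has a single eigenvalue on all simple
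modules in $T_j$. By Step 1, two coordinates of $ez$ agree. So the kernel $Y_j$
of $z\mapsto ez$ on $Z(\bar C_j)$ has dimension at least $p+1$.

An element $z\in Y_j$ lies in $f_j\bar Cf_j$ and satisfies
$z\bar Ce=e\bar Cz=0$. For $i\ne j$, the spaces $f_j\bar Cf_i$ and
$f_i\bar Cf_j$ lie in $\bar Ce\bar C$. Therefore $z$ is central in $\bar C$. We
obtain
\[
\F_p1\oplus Y_1\oplus Y_2\oplus Y_3\subseteq Z(\bar C),\qquad
\dim Z(\bar C)\ge3p+4.
\]
Every other weight contributes at least its number of labels, by specialization
from $\Q_p$. The proposition follows.
\end{proof}

\section{Morton's conjecture}\label{sec:quantum}

Let $q,\rho\in R^\times$, with $q-q^{-1}$ invertible. The quantized walled
Brauer algebra $B_{r,s}(q,\rho)$ is the endomorphism algebra of
$\uparrow^r\downarrow^s$ in the oriented skein category with parameters
$z=q-q^{-1}$ and $t=\rho$; see \cite{Br2}. Write $\vartheta$ for the twist of
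this ribbon category, and put
\[
X_{\ba\uparrow}=\rho^{-1}\vartheta_{\ba\uparrow}(\vartheta_\ba^{-1}\otimes1),
\qquad
X_{\ba\downarrow}=\rho^{-1}\vartheta_{\ba\downarrow}^{-1}
(\vartheta_\ba\otimes1).
\]
Naturality of the twist gives \eqref{eq:dots}. Define $X_1,\dots,X_{r+s}$ and
$G(u)$ as before, and let $S_{r,s}$ be generated by the coefficients of $G(u)$.

\begin{theorem}\label{thm:morton}
If $q^k-q^{-k}$ is invertible in $R$ for $1\le k\le r+s$, then the centre of
$B_{r,s}(q,\rho)$ is free of rank $|\Lambda_{r,s}|$ and equals $S_{r,s}$. In
particular, the conjecture of \cite[\S3]{Mo} holds over $\Z[q^{\pm1},\rho^{\pm1}]$
with all $q^k-q^{-k}$ inverted.
\end{theorem}

\begin{proof}
We make the following substitutions in Sections
\ref{sec:prelim}--\ref{sec:gen}. The algebra $H$ becomes a tensor product of
two Hecke algebras, and $J$ is spanned by the morphisms factoring through
$\uparrow^{r-1}\downarrow^{s-1}$. A box of content $c$ has residue $q^{2c}$ in
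$\lambda$, and $\rho^{-2}q^{2c}$ in $\mu$. With these residues, (C1), (C2) and
semisimplicity over $\Q(q,\rho)$ hold; see \cite{RS}, \cite[\S6]{JK} and
\cite{Br2}.

Over a field, $p$ now denotes the order of $q^2$, or zero if that order is
infinite. An integer $m$ is admissible if $\rho^2q^{2m}=1$. We put
$\Phi_\nu=\prod_m(\rho^2q^{2m}-1)^{\df_m(\nu)}$. The ring $\cA$ becomes the
factorial ring $\Z[q^{\pm1},\rho^{\pm1}][(q^k-q^{-k})^{-1}\mid1\le k\le r+s]$. Its
residue fields have $p=0$ or $p>r+s$. The combinatorial Lemmas \ref{lem:comb}
and \ref{lem:wrap} do not use that $p$ is prime. Four other points need to be
checked.

\begin{enumerate}
\item In Lemma \ref{lem:res}, the zigzag is still a left inverse of $\iota$ up
to a power of $\rho$. We form $b'$ by passing the two new strands over $b$. The
flip becomes rotation through $180^\circ$, which is an anti-isomorphism.

\item In Lemma \ref{lem:step}, take $g=\sum_{a\le r}X_a-\sum_{b>r}X_b$.
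Switching a crossing of an upward and a downward strand changes a tangle by a
term with a cup and a cap. So $X_\ba$ is congruent modulo $J$ to $\rho^{-2}$
times the inverse of the last Jucys--Murphy element of the second Hecke
algebra. Likewise, modulo morphisms factoring through $\ba'$, the element
$X_{\ba\uparrow}$ is the last Jucys--Murphy element of $\uparrow^{r+1}$,
conjugated by a braid moving one strand past $\downarrow^s$. This braid
commutes with $\epsilon_\lambda$, so the rest of the proof applies.

\item In Theorem \ref{thm:structure}(b), the relevant primes are
$\rho\pm q^{-m}$, with residue field $\Q(q)$. At $\rho=q^n$, the number $d_\nu$
is a quantum dimension. So \eqref{eq:ratio} holds with each factor replaced by
its quantum number and $C\in\Q(q)^\times$. The valuations are unchanged.

\item In Lemma \ref{lem:interp}, deform $\rho$ to $\rho(1+t)$ and put
$\tau=1-(1+t)^{-2}\ne0$. Then $\Phi_\nu$ is a unit times $\tau^{\df(\nu)}$.
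Interpolating at $i$ and $i(1-\tau)$ proves the lemma with $\tau$ in place of
$t$.
\end{enumerate}
Thus Theorem \ref{thm:structure} and cases (i) and (ii) of Proposition
\ref{prop:pos} hold. Lemma \ref{lem:fibres} gives the first assertion.

Morton's conjecture says that the homomorphism $\psi$ from the skein of the
annulus to the centre is surjective. His parameters are $s=q$ and
$v=\rho^{-1}$. He uses elements $h_k,P_k$ of that skein with
$\sum_{k\ge1}P_kT^k/k=\log\sum_{k\ge0}h_kT^k$. By \cite[Theorem 1]{Mo},
$\psi(P_k)$ is a scalar plus
\[
(q^k-q^{-k})\rho^k\Bigl(\sum_{a\le r}X_a^k-\sum_{b>r}X_b^k\Bigr).
\]
Put $g(T)=T^{r-s}G(T^{-1})=\sum_kg_kT^k$. Exponentiating over the fraction
field shows that $\sum_k\psi(h_k)T^k$ equals $g(q^{-1}\rho T)/g(q\rho T)$ times
the series of scalar evaluations of the $h_k$, which is invertible. The
coefficient of $T^k$ in this quotient is $(q^{-k}-q^k)\rho^kg_k$ plus a
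polynomial in $g_1,\dots,g_{k-1}$. By induction, every $g_k$ lies in the image
of $\psi$. Hence that image contains $S_{r,s}$, which is the whole centre.
\end{proof}

\end{document}
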